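\documentclass[11pt,a4paper]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CP}{\mathbb{C}P}

\begin{document}

\title{Symplectic conifold transitions of $\CP^{1}$--bundles\\ via a nodal hypersurface}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Jiang's theorem on the symplectic conifold transitions of a $\CP^1$--bundle $\PP(E)$ over a 4--manifold along a canonical Lagrangian 3--sphere. We degenerate $\PP(E)$ inside $\PP(E\oplus\C)$ to a hypersurface with one node and read off its two small resolutions from its equation. One is a $\CP^1$--bundle and the other is a $\CP^1$--bundle blown up at a point. The same picture gives the Chern classes. No classification of 6--manifolds or of embedded spheres is used.

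\begin{description}
\item[2020 Mathematics subject classification:] 57R17 (57R22)
\item[Key words and phrases:] conifold transitions, $\CP^1$--bundles, small resolutions, Chern classes
\end{description}
\end{abstract}

\section{Introduction}

Throughout, $N$ is a closed, connected, oriented smooth 4--manifold, and cohomology has integer coefficients. For a complex vector bundle $F$, we write $\PP(F)$ for its bundle of lines and $a_F\in H^2(\PP(F))$ for the first Chern class of the dual of the tautological line bundle. Pullbacks along bundle projections and blowdowns are omitted from the notation.

Smith, Thomas and Yau \cite{STY} showed that a nullhomologous Lagrangian 3--sphere in a symplectic 6--manifold can be traded for a symplectic 2--sphere, in two ways. Basic examples come from a standard sphere in $\C^2\times\CP^1$, whose copies in $\CP^1$--bundles are called \textsl{canonical} (Definition \ref{def}). Smith and Thomas \cite{ST} studied the intersection forms of the resulting transitions of $\CP^2\times\CP^1$. Corti and Smith \cite{CS} found that over an Enriques surface one can obtain a transition with no K\"ahler manifold in its deformation class.

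Jiang \cite{Ji} determined the diffeomorphism types for every base and every bundle. That proof closes up the local surgeries to simply--connected 6--manifolds, computes their cohomology rings and characteristic classes, and identifies them by the classification of Wall and Jupp \cite{W,J}. It then uses Haefliger's isotopy theorem \cite{Ha} to adjust the diffeomorphisms so that they can be glued into $\PP(E)$. Our purpose is to replace all of these steps by one direct construction.

We keep the notation of \cite{Ji}. Put $N_1=\overline{\CP^2}$ and $N_2=S^4$, where the bar reverses the orientation. Thus $N\sharp N_1$ is the blowup of $N$ at a point, and $N\sharp N_2=N$. Let $\sigma_1^*\in H^2(N_1)$ take the value $1$ on the exceptional curve, and put $\sigma_2^*=0$.

\begin{theorem}[Jiang]\label{mt}
Let $E$ be a complex vector bundle of rank two over $N$, and let $\PP(E)$ carry a symplectic form with a canonical Lagrangian 3--sphere $L$. The two symplectic conifold transitions $Z_1,Z_2$ along $L$ admit diffeomorphisms
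\[
Z_1\cong\PP(E_1),\qquad Z_2\cong\PP(E_2)\sharp\overline{\CP^3},
\]
where $E_k$ is the complex bundle of rank two over $N\sharp N_k$ with
\begin{equation}\label{chern}
c_1(E_k)=(c_1(E),-\sigma_k^*),\qquad
\langle c_2(E_k),[N\sharp N_k]\rangle=\langle c_2(E),[N]\rangle-1 .
\end{equation}
When $N$ is symplectic, there are such diffeomorphisms preserving the first Chern classes.
\end{theorem}

\begin{remark}\label{conv}\rm
The conditions (\ref{chern}) determine $E_k$ up to isomorphism \cite[Theorem 1.4.20]{GS}. In the last assertion the first Chern classes are, as in \cite{Ji}, those induced from the base. That is, they are given by the usual formulas
\begin{equation}\label{c1}
c_1(\PP(F))=2a_F+c_1(M)+c_1(F),\qquad
c_1(\widetilde M)=c_1(M)-(n-1)\,\mathrm{PD}[D].
\end{equation}
Here $F$ is a rank two bundle over $M$, and $\widetilde M\cong M\sharp\overline{\CP^n}$ is the blowup of a $2n$--manifold $M$ at a point, with exceptional divisor $D$. Remark \ref{general} covers symplectic forms on $\PP(E)$ that are unrelated to any form on $N$.
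\end{remark}

The theorem has the following consequence, also due to Jiang.

\begin{corollary}\label{mc}
If, in Theorem \ref{mt}, $N$ is a projective surface and $E$ is holomorphic, then each $Z_k$ is diffeomorphic to a K\"ahler 3--fold.
\end{corollary}

Our proof rests on the family of hypersurfaces
\[
x_1w_2-x_2w_1=t\zeta,\qquad (x,[w:\zeta])\in\C^2\times\CP^2 .
\]
The member $t=1$ is $\C^2\times\CP^1$. The member $t=0$ has one node, whose vanishing cycle is the standard sphere. The equation is linear in $(w,\zeta)$, so a cutoff function extends the family over $N$.

The closest precedent is in \cite{CS}, where the sphere in $\CP^2\times\CP^1$ is realized as the vanishing cycle of an algebraic degeneration. That paper also shows that a K\"ahler degeneration need not exist over other bases. Ours is holomorphic only over a ball. The flop relating our two resolutions is well known in birational geometry, for instance from the theory of del Pezzo varieties \cite{KP}. Lemma \ref{flow} is Ehresmann's argument applied to a nodal degeneration, in the tradition of Clemens \cite{C}. We prove what we need of these facts, and we use no result of \cite{Ji}.

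Section 2 recalls the surgery and chooses a convenient neighborhood of $L$. Section 3 constructs the degeneration and its resolutions, and Section 3.3 completes the proofs of Theorem \ref{mt} and Corollary \ref{mc}.

\section{Conifold transitions along canonical Lagrangian 3--spheres}

We start with the local model of \cite[Section 2]{STY}. Give
\[
T^*S^3=\{(u,v)\in\R^4\times\R^4 : |u|=1,\ \langle u,v\rangle=0\}
\]
the form $d(v\,du)$, and put $T^*_\epsilon S^3=\{|v|<\epsilon\}$. For $0\le t\le1$ let
\[
Q_t=\Big\{z\in\C^4:\sum z_j^2=t\Big\}
=\{p+iq:\ p,q\in\R^4,\ |p|^2-|q|^2=t,\ \langle p,q\rangle=0\}.
\]
The formula $\psi(p+iq)=(p/|p|,-|p|q)$ defines diffeomorphisms $Q_t\to T^*S^3$ for $t>0$, and $Q_0\setminus\{0\}\to T^*S^3\setminus S^3$. Their inverses are
\[
\chi_t(u,v)=\rho u-iv/\rho,\qquad
\rho=\Big(\tfrac12\big(t+\sqrt{t^2+4|v|^2}\,\big)\Big)^{1/2},
\]
and this expression is smooth in $(u,v,t)$ wherever $(v,t)\ne(0,0)$. Since $\psi^*(v\,du)=-q\,dp$, these maps are symplectic for the standard K\"ahler form of $\C^4$.

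We shall use the linear coordinates
\begin{equation}\label{xw}
x=(z_3-iz_4,\,-z_1+iz_2),\qquad w=(z_1+iz_2,\,z_3+iz_4)
\end{equation}
on $\C^4$, in which $\sum z_j^2=x_1w_2-x_2w_1=\det(x,w)$. The small resolutions of $Q_0$, called $W^+$ and $W^-$ in \cite{STY}, are the following submanifolds of $\C^4\times\CP^1$:
\[
W_1=\{(x,w,\ell): x,w\in\ell\},\qquad
W_2=\{(x,w,[\lambda:\mu]):\lambda x=\mu w\}.
\]
Let $C_k\subset W_k$ be the sphere over $0$, so that $W_k\setminus C_k=Q_0\setminus\{0\}$. Let $W_k^\epsilon$ be its neighborhood $\{|p||q|<\epsilon\}$.

Let $f:S^3\to(X,\omega)$ be a Lagrangian embedding in a closed symplectic 6--manifold, with image $L$. Extend it to a symplectic embedding $f':T^*_\epsilon S^3\to X$. The two \textit{conifold transitions} along $L$ are
\[
Z_k=(X\setminus L)\cup_{f'\circ\psi}W_k^\epsilon,\qquad k=1,2.
\]
Shrinking $\epsilon$ does not change them. If $L$ is nullhomologous, both carry symplectic forms by \cite[Theorem 2.9]{STY} and its proof. The only property of these forms that we need is
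\begin{equation}\label{restr}
c_1(Z_k)|_{X\setminus L}=c_1(X)|_{X\setminus L}.
\end{equation}
It holds because, outside a small tubular neighborhood of $L$, the new form is a positive multiple of a small perturbation of $\omega$ \cite[Section 2]{STY}.

Now let $B\subset\C^2$ be an open ball about $0$ of radius greater than $1$. Give $B\times\CP^1$ the product of the standard form and the Fubini--Study form of area $\pi$. The embedding
\[
f:S^3\to B\times\CP^1,\qquad f(w)=(\overline w,[w]),\qquad w=(u_1+iu_2,u_3+iu_4),
\]
is Lagrangian and nullhomologous.

\begin{definition}[\cite{Ji}]\label{def}
A Lagrangian 3--sphere $L$ in $(\PP(E),\omega)$ is \textsl{canonical} if $L=\eta(f(S^3))$, where $\eta:B\times\CP^1\to\PP(E)$ is a symplectic embedding that trivializes $\PP(E)$ over an embedded ball $B\subset N$.
\end{definition}

As is implicit in \cite{Ji}, $\eta$ respects the orientations of base and fibre. A projective trivialization over a ball lifts to a linear one, so $\eta$ comes from an isomorphism $E|_B\cong B\times\C^2$.\footnote{Allowing $\eta$ to be merely smooth on the fibres gives nothing more. It then differs from a linear trivialization by a family $\gamma_y\in\mathrm{Diff}^+(S^2)$, $y\in B$. This group is connected \cite{Sm}, so there is a smooth homotopy $\gamma_{y,t}$ from the identity to $\gamma_y$. With a cutoff $\beta$ as in Section 3.1, the maps $\gamma_{y,\beta(y)}$ define a diffeomorphism of $\PP(E)$ isotopic to the identity. Pulling back $\omega$ by it makes $\eta$ linear over a smaller ball, still of radius greater than $1$.}

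From now on $X=\PP(E)$, and we regard $\eta$ as an inclusion. We also replace the standard coordinate $y$ on $B$ by the unitary coordinate $x=(y_2,-y_1)$. Then
\begin{equation}\label{newf}
f(w)=\big((\overline w_2,-\overline w_1),[w]\big).
\end{equation}
The map
\[
\tau:Q_1\to\C^2\times\CP^1,\qquad \tau(x,w)=(x,[w]),
\]
is a biholomorphism onto the open set $\{\det(x,w)\neq0\}$. Comparing (\ref{newf}) with (\ref{xw}) for real $z$, we see that $g=\tau\circ\chi_1$ equals $f$ on the zero section. For small $\epsilon$ it is therefore a tubular neighborhood $g:T^*_\epsilon S^3\to X$ of $L$. The next lemma allows us to use it in place of $f'$.

\begin{lemma}\label{nbhd}
There is a diffeomorphism $\theta$ of $X$, isotopic to the identity, with $\theta\circ f'=g$ near the zero section.
\end{lemma}

\begin{proof}
By uniqueness of tubular neighborhoods and isotopy extension \cite[Chapter 4, Theorem 5.3; Chapter 8, Theorem 1.3]{Hi}, such a $\theta$ exists provided that the isomorphisms from $T^*S^3$ to the normal bundle $\nu L$ induced by $f'$ and $g$ are homotopic through bundle isomorphisms.

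Any symplectic form $\Omega$ near $L$ for which $L$ is Lagrangian gives an isomorphism
\[
I_\Omega:\nu L\to T^*S^3,\qquad n\mapsto\Omega(n,df(\cdot)).
\]
An extension of $f$ that is symplectic for $\Omega$ induces $I_\Omega^{-1}$. Now $f'$ is symplectic for $\omega$, and $g$ is symplectic for the form $\omega'$ transported from $Q_1$ by $\tau$. Near $L$, both forms are K\"ahler for the complex structure of $B\times\CP^1$, and both restrict to zero on $L$. The same is then true of their convex combinations $\Omega$, and the maps $I_\Omega^{-1}$ give the homotopy.
\end{proof}

\section{Topology of the conifold transitions}

In Section 3.1 we identify $Z_1$ and $Z_2$ with the small resolutions of a hypersurface $V_0$ in $P=\PP(E\oplus\C)$. In Section 3.2 we describe these resolutions, and in Section 3.3 we compare first Chern classes.

\subsection{Degeneration of $\PP(E)$ to a nodal hypersurface}

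Choose a smaller concentric open ball $B'\subset B$ of radius greater than $1$. Choose a smooth function $\beta:N\to[0,1]$ that equals $1$ on $B'$ and has compact support in $B$. For $0\le t\le1$ define a linear form on the fibres of $E\oplus\C$, and its zero set in $P$, by
\[
s_t(w,\zeta)=\beta\det(x,w)-(1-\beta+t\beta)\,\zeta,\qquad V_t=\{s_t=0\}\subset P.
\]
Outside $B$ this means $s_t=-\zeta$. We record three properties.

\begin{enumerate}
\item[(a)] In the chart $U=\{x\in B',\ \zeta=1\}\subset\C^4$ of $P$, we have $V_t\cap U=Q_t\cap U$. Let $o$ be the origin of this chart.

\item[(b)] The bundle map $w\mapsto(w,\beta\det(x,w))$ is an isomorphism from $E$ to $\ker s_1$. We use it to identify $X$ with $V_1$. A point $(x,w)\in Q_1\cap U$ then corresponds to $\tau(x,w)\in X$, so $g$ becomes $\chi_1$.

\item[(c)] The coefficient of $\zeta$ vanishes only if $t=0$ and $\beta=1$. Hence $s_t$ is a nonzero linear form on every fibre, except when $t=0$ and $x=0$. In that case its derivative in $x$ is onto $\C$ wherever $w\ne0$. So each $V_t$ is cut out transversally, except for $V_0$ at $o$.
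\end{enumerate}

Let $r_k:\widehat V_k\to V_0\subset P$ be the resolution obtained by replacing $Q_0$ with $W_k$ in the chart $U$.

\begin{lemma}\label{flow}
There are diffeomorphisms $\Psi_k:Z_k\to\widehat V_k$, $k=1,2$, such that $r_k\circ\Psi_k:X\setminus L\to P$ is homotopic to the inclusion.
\end{lemma}

\begin{proof}
By (c), the set
\[
\mathcal V=\{(m,t)\in P\times[0,1]:m\in V_t\}\setminus\{(o,0)\}
\]
is a manifold with boundary, and $t:\mathcal V\to[0,1]$ is a submersion. At $\chi_t(u,v)=p+iq$ we have $|q|^2\le|p||q|=|v|$, and so
\[
|x|\le|p|+|q|\le\sqrt{1+|v|}+\sqrt{|v|}.
\]
For small $\epsilon$, the points $\chi_t(u,v)$ with $|v|<2\epsilon$ therefore lie in a compact subset of $U$. By (a), the triples $(u,v,t)$ with $|v|<2\epsilon$ and $(v,t)\neq(0,0)$ parametrize an open subset of $\mathcal V$. Its part $\{|v|\le\epsilon\}$ is closed in $\mathcal V$. The complement of $\{|v|<\epsilon\}$ in $\mathcal V$ is compact, because $\{|p||q|<\epsilon\}$ is an open neighborhood of $o$ in $U$.

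By a partition of unity, lift $\partial/\partial t$ to a vector field on $\mathcal V$ that equals the coordinate field $\partial/\partial t$ near $\{|v|\le\epsilon\}$. The integral curves meeting this set are the curves $t\mapsto(\chi_t(u,v),t)$. All other integral curves stay in a compact set. Hence every integral curve is defined over all of $[0,1]$, except those with $v=0$, which are the curves through $L\subset V_1$. The flow from $t=1$ to $t=0$ is thus a diffeomorphism
\[
\Phi:X\setminus L\to V_0\setminus\{o\}.
\]
It is homotopic in $P$ to the inclusion, and $\Phi\circ\chi_1=\chi_0$ for $0<|v|<\epsilon$.

After shrinking $\epsilon$, Lemma \ref{nbhd} and (b) give
\[
\Phi\circ\theta\circ f'\circ\psi=\Phi\circ\chi_1\circ\psi=\chi_0\circ\psi=\mathrm{id}
\quad\text{on } W_k^\epsilon\setminus C_k .
\]
So the map $\Phi\circ\theta$ on $X\setminus L$ and the identity on $W_k^\epsilon$ glue to a diffeomorphism $\Psi_k$. The last assertion holds because $\theta$ is isotopic to the identity.
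\end{proof}

\subsection{Topology of the small resolutions of $V_0$}

Over $N\setminus\{0\}$ we have $V_0=\PP(K)$, where $K=\ker s_0$ is a bundle of rank two. Its fibre at $x\in B'\setminus\{0\}$ is
\[
K_x=\C x\oplus\C .
\]
There are two evident ways to extend $K$, and they give the two resolutions.

\medskip
\noindent\textbf{(1)} Let $\widetilde N=N\sharp N_1$ be the blowup of $N$ at $x=0$. Its points over $B'$ are the pairs $(x,\ell)$ with $x\in\ell\in\CP^1$. Let $S$ be the exceptional curve and put $e=\mathrm{PD}[S]=-\sigma_1^*$. Extend $K$ to the subbundle $E_1\subset E\oplus\C$ over $\widetilde N$ whose fibre at $(x,\ell)$ is $\ell\oplus\C$.

\medskip
\noindent\textbf{(2)} Trivialize $K$ over $B'\setminus\{0\}$ by $j(\lambda,\mu)=(\lambda x,\mu)$, and use this trivialization to extend $K$ to a bundle $E_2$ over $N$. The inclusion of $K$ extends to a bundle map $j:E_2\to E\oplus\C$. It kills exactly one line, namely $[\lambda:\mu]=[1:0]$ over $x=0$. Let $Y\cong\PP(E_2)\sharp\overline{\CP^3}$ be the blowup of $\PP(E_2)$ at this point, and let $\delta$ be the Poincar\'e dual of its exceptional divisor.

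\begin{lemma}\label{res}
There are identifications $\widehat V_1=\PP(E_1)$ and $\widehat V_2=Y$, compatible with the maps to $N$. Under them
\[
r_1^*a_{E\oplus\C}=a_{E_1},\qquad r_2^*a_{E\oplus\C}=a_{E_2}-\delta .
\]
\end{lemma}

\begin{proof}
Over $N\setminus\{0\}$ all these spaces equal $\PP(K)$, so we work over $B'$. There $V_0=\{(x,[w:\zeta]):\det(x,w)=0\}$, and
\begin{align*}
\PP(E_1)&=\{(x,[w:\zeta],\ell): x,w\in\ell\},\\
Y&=\{(x,[w:\zeta],[\lambda:\mu]):(\lambda x,\mu)\in\C\cdot(w,\zeta)\}.
\end{align*}
To check the second formula, note that it determines $[w:\zeta]$ whenever $(\lambda x,\mu)\ne0$, and that in the chart $\lambda=1$ it is the definition of the blowup of the origin in the coordinates $(x,\mu)$.

Both spaces map to $V_0$ by forgetting the last entry. Where $w\ne0$, a point of $V_0$ has $x=cw$ for a unique $c\in\C$. Both maps then have smooth inverses, given by $\ell=[w]$ and $[\lambda:\mu]=[1:c\zeta]$. In the remaining chart $\zeta=1$, the two conditions read $x,w\in\ell$ and $\lambda x=\mu w$. These are the definitions of $W_1$ and $W_2$, which proves the identifications.

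The map $r_1$ comes from an inclusion of vector bundles, so it preserves tautological lines. This gives the first formula. On $Y$, the map $j$ sends the line $\C\cdot(\lambda,\mu)$ to the line $\C\cdot(w,\zeta)$. It is thus a global section of a line bundle with first Chern class $a_{E_2}-r_2^*a_{E\oplus\C}$, and it is nonzero off the exceptional divisor. In the chart $\lambda=1$ it is the tautological section $(x,\mu)$ of the blowup, which vanishes to first order on that divisor. Hence this Chern class is $\delta$.
\end{proof}

\begin{lemma}\label{classes}
The bundles $E_1$ and $E_2$ satisfy {\rm(\ref{chern})}.
\end{lemma}

\begin{proof}
Let $\Lambda$ be the line bundle $(E\oplus\C)/E_1$ over $\widetilde N$. The form $s_0$ is a section of $\Lambda^*$ that is nonzero off $S$. Near a point of $S$ write $x=cx'$, where $x'$ is a local holomorphic generator of $\ell$ and $c$ is a local equation of $S$. Then $s_0=c\det(x',\cdot)$, and $\det(x',\cdot)$ generates $\Lambda^*$. So $c_1(\Lambda)=-e$, and the Whitney formula gives
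\[
c(E_1)=c(E)(1-e)^{-1}=c(E)(1+e+e^2).
\]
Since $c_1(E)\,e=0$ and $\langle e^2,[\widetilde N]\rangle=-1$, this is (\ref{chern}) for $k=1$.

Over $N\setminus\{0\}$ we have $E_2=K$ and $K\oplus\C\cong E\oplus\C$. Removing a point does not change $H^2(N)$, so $c_1(E_2)=c_1(E)$. Finally, take a section of $K$ that is transverse to zero and equals $(w,\zeta)=(0,1)$ near $x=0$. It extends to sections of both $E_1$ and $E_2$ with no further zeros. The two bundles therefore have the same Euler number, which is their second Chern number.
\end{proof}

\subsection{Diffeomorphism types and first Chern classes of the transitions}

\begin{proof}[Proof of Theorem \ref{mt}]
Lemmas \ref{flow} and \ref{res} give diffeomorphisms
\[
\Psi_1:Z_1\to\PP(E_1),\qquad \Psi_2:Z_2\to Y\cong\PP(E_2)\sharp\overline{\CP^3},
\]
and Lemma \ref{classes} gives the Chern classes of $E_k$. The maps $\Psi_k$ preserve orientation, since they are the identity on $W_k^\epsilon$.

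Suppose that $N$ is symplectic, and put
\[
\alpha=2a_{E\oplus\C}+c_1(N)+c_1(E)\in H^2(P).
\]
By (b) and (\ref{c1}), the restriction of $\alpha$ to $X$ is $c_1(X)$. By Lemma \ref{flow} and (\ref{restr}), the classes $\Psi_k^*r_k^*\alpha$ and $c_1(Z_k)$ therefore agree on $X\setminus L=Z_k\setminus C_k$. As $C_k$ has codimension four, restriction $H^2(Z_k)\to H^2(Z_k\setminus C_k)$ is injective. Hence $c_1(Z_k)=\Psi_k^*r_k^*\alpha$. On the other hand, Lemmas \ref{res} and \ref{classes} and the formulas (\ref{c1}) give
\begin{align*}
r_1^*\alpha&=2a_{E_1}+(c_1(N)-e)+(c_1(E)+e)=c_1(\PP(E_1)),\\
r_2^*\alpha&=2a_{E_2}+c_1(N)+c_1(E_2)-2\delta=c_1(Y).
\end{align*}
So both diffeomorphisms preserve the first Chern class.
\end{proof}

\begin{remark}\label{general}\rm
Let $\omega$ be any symplectic form on $\PP(E)$ with a canonical sphere. Then $c_1(X,\omega)$ takes the value $2$ on a fibre over $B$. By the Leray--Hirsch theorem it equals $2a_E+\kappa+c_1(E)$ for a unique $\kappa\in H^2(N)$. The argument above, with $\kappa$ in place of $c_1(N)$, computes $c_1(Z_k)$ without any symplectic structure on $N$.
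\end{remark}

For completeness we recall how \cite{Ji} deduces the corollary.

\medskip
\begin{proof}[Proof of Corollary \ref{mc}]
Realize $N\sharp N_1$ as the complex blowup of $N$ at a point, with exceptional curve $S$. Both surfaces $N\sharp N_k$ are then projective. The classes $c_1(E_1)$ and $c_1(E_2)$ are those of the holomorphic line bundles $\det E\otimes\mathcal O(S)$ and $\det E$. By Schwarzenberger \cite[Theorem 9]{S}, a rank two bundle on a projective surface has a holomorphic structure whenever its first Chern class is that of a holomorphic line bundle. So each $E_k$ can be made holomorphic. Projectivizations of holomorphic bundles over compact K\"ahler manifolds are K\"ahler, and so are their blowups at a point \cite[Propositions 3.18 and 3.24]{V}. The corollary now follows from Theorem \ref{mt}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{C} C. H. Clemens, Double solids, Adv. in Math. 47 (1983), 107--230.

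\bibitem{CS} A. Corti and I. Smith, Conifold transitions and Mori theory, Math. Res. Lett. 12 (2005), 767--778.

\bibitem{GS} R. Gompf and A. Stipsicz, 4--manifolds and Kirby calculus, Grad. Stud. Math. 20, Amer. Math. Soc., 1999.

\bibitem{Ha} A. Haefliger, Differentiable imbeddings, Bull. Amer. Math. Soc. 67 (1961), 109--112.

\bibitem{Hi} M. Hirsch, Differential topology, Grad. Texts in Math. 33, Springer, New York, 1976.

\bibitem{Ji} Y. Jiang, Topology of certain symplectic conifold transitions of $\CP^1$--bundles, arXiv:1502.02447 (2015).

\bibitem{J} P. Jupp, Classification of certain 6--manifolds, Proc. Camb. Phil. Soc. 73 (1973), 293--300.

\bibitem{KP} A. Kuznetsov and Yu. Prokhorov, On higher--dimensional del Pezzo varieties, arXiv:2206.01549 (2022).

\bibitem{S} R. L. E. Schwarzenberger, Vector bundles on algebraic surfaces, Proc. London Math. Soc. (3) 11 (1961), 601--622.

\bibitem{Sm} S. Smale, Diffeomorphisms of the 2--sphere, Proc. Amer. Math. Soc. 10 (1959), 621--626.

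\bibitem{ST} I. Smith and R. P. Thomas, Symplectic surgeries from singularities, Turkish J. Math. 27 (2003), 231--250.

\bibitem{STY} I. Smith, R. P. Thomas and S.-T. Yau, Symplectic conifold transitions, J. Differential Geom. 62 (2002), 209--242.

\bibitem{V} C. Voisin, Hodge theory and complex algebraic geometry I, Cambridge Stud. Adv. Math. 76, Cambridge Univ. Press, 2002.

\bibitem{W} C. T. C. Wall, Classification problems in differential topology V. On certain 6--manifolds, Invent. Math. 1 (1966), 355--374.

\end{thebibliography}
\end{document}
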